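\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{overview}{Overview}

\begin{document}
\title{A Short Proof of Tight Bounds for the\\ Online Disjoint Set Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online disjoint set cover problem (DSCP), subsets of an $n$-element universe must be coloured as they arrive, so that as many colour classes as possible cover the universe. For algorithms that are told the minimum frequency of an element, Pananjady, Bagaria and Vaze showed that the best competitive ratio is $O(\ln n)$ and $\Omega(\sqrt{\ln n})$, and conjectured a lower bound of $\ln n$. We replace their lower bound proof by a single sorting step, which gives the stronger bound $\lfloor\frac12\log_2 n\rfloor$. We also give a short analysis of their algorithm. Two variations of the lower bound show that the optimal deterministic ratio is $(1+o(1))\log_2 n$, and that randomized algorithms have ratio $\Omega(\ln n)$. All proofs are self-contained.
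\end{abstract}

\section{Introduction}
Let $U$ be a universe of $n$ elements, and let $S_1,S_2,\ldots$ be subsets of $U$. The disjoint set cover problem (DSCP) asks for a division of these subsets into the largest possible number of groups, each with union $U$. The problem is NP-hard \cite{CD}, and can be approximated within a factor $(1+o(1))\ln n$ in polynomial time \cite{FHKS}. It arises, for instance, when sensors are divided into shifts so that every shift watches every target \cite{CD}.

Pananjady, Bagaria and Vaze \cite{PBV} introduced the online version, in which the group of each subset is fixed before the next one is seen. Let $F_{min}$ be the least number of subsets in which an element occurs. Their main result concerns deterministic algorithms that are given $F_{min}$, and has two parts: an algorithm with logarithmic competitive ratio, and a lower bound of $\Omega(\sqrt{\ln n})$. The lower bound is the longer argument. It attaches a bottleneck element to every group, optimizes over the possible group sizes, and builds an offline solution by a pairing that needs separate treatment when one group is large.

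Emek, Goldbraikh and Kantor \cite{EGK} raised the lower bound to $\Omega(\ln n/\ln\ln n)$, even for randomized algorithms. This is the strongest earlier bound known to us, and the one recorded in \cite{BBJ,CCZ}. Without knowledge of $F_{min}$, the ratio $O(\ln^2 n)$ is attainable with randomization \cite{EGK}, or deterministically up to an additive constant \cite{BBJ}.

Our contributions are as follows.
\begin{itemize}
\item We prove a lower bound of $\lfloor\frac12\log_2 n\rfloor$ (Theorem \ref{main}). The proof uses two bottleneck elements, and needs no optimization, case analysis or probability. This is our main contribution.
\item We analyse the algorithm of \cite{PBV} in a few lines, without its shrinking step and with rounding accounted for (Theorem \ref{upper}). The idea here is theirs.
\item As by-products, we determine the optimal deterministic ratio up to lower order terms (Theorem \ref{sharp}), and improve the bound of \cite{EGK} to $\Omega(\ln n)$ (Theorem \ref{random}). The two results above do not depend on these.
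\end{itemize}

\section{Model and Preliminaries}
We write $[m]=\{1,\ldots,m\}$. An input is a finite sequence $\mathbf S$ of subsets of $U$, with repetitions allowed. The \emph{frequency} of an element is the number of terms of $\mathbf S$ that contain it, and $F_{min}\ge1$ is the least frequency.

An online algorithm $\mathcal A$ is given $U$ and $F_{min}$ at the start, as in \cite{PBV}. It then irrevocably assigns each arriving subset a positive integer, its \emph{colour}. Its running time is unrestricted, and it is deterministic unless stated otherwise. An element \emph{sees} a colour if it lies in a subset of that colour. A colour is a \emph{set cover} if every element sees it.

Let $T(\mathcal A,\mathbf S)$ be the number of set covers that $\mathcal A$ obtains, and let $T^*(\mathbf S)$ be the maximum over all colourings of $\mathbf S$. An element of least frequency sees at most $F_{min}$ colours, so
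\begin{equation}
T^*(\mathbf S)\le F_{min}. \label{trivial}
\end{equation}
The \emph{competitive ratio} of $\mathcal A$ on $U$ is
\[
\mu(\mathcal A)=\sup_{\mathbf S}\frac{T^*(\mathbf S)}{T(\mathcal A,\mathbf S)},
\]
where a zero denominator gives $\infty$.

\section{An Online DSCP Algorithm}
The algorithm of \cite{PBV} derandomizes a uniformly random colouring. We state it as a weighting rule in the style of Erd\H{o}s and Selfridge \cite{ES}; such weights are also standard in online hypergraph two-colouring \cite{AD,DGK}. In \cite{PBV}, the input is shrunk so that all frequencies equal $F_{min}$. This step can be dropped, since extra occurrences of an element only help the final estimate.

\begin{definition}[The rule $\mathcal P_\ell$]
Let $\ell\ge2$ and $\lambda=\ell/(\ell-1)$. Call a pair $(u,c)\in U\times[\ell]$ \emph{open} while $u$ does not see $c$. Its \emph{weight} is $\lambda^{d}$, where $d$ is the number of subsets coloured so far that contain $u$. When $S$ arrives, give it a colour $c\in[\ell]$ for which the open pairs $(u,c)$ with $u\in S$ have the largest total weight. The rule $\mathcal P_1$ gives every subset colour $1$.
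\end{definition}

\begin{lemma}\label{weight}
For all $\ell\ge1$ and all inputs $\mathbf S$,
\[
T(\mathcal P_\ell,\mathbf S)\ge \ell\big(1-n(1-1/\ell)^{F_{min}}\big).
\]
\end{lemma}
\begin{proof}
For $\ell=1$ this holds because $F_{min}\ge1$. Let $\ell\ge2$. When $S$ arrives, let $W$ be the total weight of the open pairs in $S\times[\ell]$. The chosen colour closes pairs of weight at least $W/\ell$, so the new total in $S\times[\ell]$ is at most $\lambda(W-W/\ell)=W$. No other pair changes. Hence the total weight of all open pairs never exceeds its initial value $n\ell$.

At the end, each open pair weighs at least $\lambda^{F_{min}}$, so at most $n\ell\lambda^{-F_{min}}$ pairs are open. Every colour in $[\ell]$ that belongs to no open pair is a set cover.
\end{proof}

Let $\mathcal P$ run $\mathcal P_\ell$ with the $\ell\in[F_{min}]$ that maximizes this bound. It takes polynomial time.

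\begin{theorem}\label{upper}
For $n\ge3$ and all inputs $\mathbf S$,
\begin{align}
T(\mathcal P,\mathbf S)&\ge\Big(1-\frac1{\ln n}\Big)\left\lfloor\frac{F_{min}}{\ln(n\ln n)}\right\rfloor, \label{floor}\\
T(\mathcal P,\mathbf S)&\ge\Big(1-\frac1{\ln n}\Big)\left\lceil\frac{F_{min}}{\log_2(n\ln n)}\right\rceil. \label{ceil}
\end{align}
In particular, $\mu(\mathcal P)\le\log_2 n+O(\ln\ln n)$.
\end{theorem}
\begin{proof}
In each case let $\ell\le F_{min}$ be the rounded quantity. By Lemma \ref{weight}, we may assume $\ell\ge2$, and it suffices to show $\lambda^{F_{min}}\ge n\ln n$. For \eqref{floor}, use $\lambda^\ell\ge e$ and $F_{min}\ge\ell\ln(n\ln n)$. For \eqref{ceil}, use $\lambda^{\ell-1}\ge2$ and $F_{min}>(\ell-1)\log_2(n\ln n)$. The bound on $\mu(\mathcal P)$ follows from \eqref{trivial} and \eqref{ceil}.
\end{proof}

\begin{remark}\label{rounding}
Theorem IV.1 of \cite{PBV} states the ratio as $\ln n$. Its proof counts $(1-1/\ln n)\ell$ set covers for $\ell=F_{min}/\ln(n\ln n)$, treats $\ell$ as an integer, and drops lower order terms. Inequality \eqref{floor} is this count with the rounding made explicit. It gives the ratio $(1+o(1))\ln n$ up to an additive loss of one set cover. That loss cannot be ignored: by Theorem \ref{sharp}, no deterministic algorithm has $\mu(\mathcal A)\le(1+o(1))\ln n$.
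\end{remark}

\section{The Lower Bound}
We first prove the main bound, which implies the $\Omega(\sqrt{\ln n})$ bound of \cite[Theorem V.5]{PBV}. We then sharpen its constant and extend it to randomized algorithms.

\begin{overview}
We keep the outline of \cite{PBV}: present a fixed opening sequence, select \emph{bottleneck elements} according to how it was coloured, and then supply all other elements freely. The new step is the selection. If every half of the opening sequence is represented by an element, then sorting by colour reveals two elements that share at most one colour.
\end{overview}

\begin{theorem}\label{main}
Let $n\ge4$ and $k=\lfloor\frac12\log_2 n\rfloor$. For every online algorithm $\mathcal A$ there is an input $\mathbf S$ with $T^*(\mathbf S)=F_{min}=k$ and $T(\mathcal A,\mathbf S)\le1$. Hence $\mu(\mathcal A)\ge\lfloor\frac12\log_2 n\rfloor$.
\end{theorem}
\begin{proof}
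Since $\binom{2k}{k}\le4^k\le n$, we can label the elements of $U$ with $k$-subsets of $[2k]$ so that every $k$-subset is used. Announce $F_{min}=k$ and present
\[
S_t=\{u\in U:\text{the label of $u$ contains $t$}\},\quad t\in[2k].
\]
Every element lies in exactly $k$ of these subsets.

Sort the indices $t\in[2k]$ by the colour that $\mathcal A$ gave to $S_t$, breaking ties arbitrarily. Let $x$ be an element labelled by the first $k$ indices, and let $y$ be one labelled by the last $k$. Finish the input with $k$ copies of $U\setminus\{x,y\}$. Then $F_{min}=k$, as announced.

Every colour seen by $x$ is at most every colour seen by $y$. So at most one colour is seen by both, and $T(\mathcal A,\mathbf S)\le1$.

On the other hand, $k$ of the subsets $S_t$ contain $x$, and the other $k$ contain $y$. One subset of each kind and one copy of $U\setminus\{x,y\}$ together cover $U$. This gives $k$ disjoint set covers, so $T^*(\mathbf S)=k$ by \eqref{trivial}.
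\end{proof}

For example, let $k=3$ and suppose that $S_1,\ldots,S_6$ receive the colours $2,1,3,1,2,3$. Then $x$ can be taken with label $\{1,2,4\}$ and $y$ with label $\{3,5,6\}$. They see the colours $\{1,2\}$ and $\{2,3\}$, so only colour $2$ can become a set cover.

Theorems \ref{upper} and \ref{main} show that the optimal ratio is $\Theta(\ln n)$, which completes the proof of the main result of \cite{PBV}. The rest of this section goes beyond it, using one bottleneck element in each of several blocks.

\begin{lemma}\label{blocks}
Let $U_1,\ldots,U_r$ partition $U$. Take an opening sequence in which each subset lies inside one block $U_b$ and each element has frequency $f$. Choose any $x_b\in U_b$ for $b\in[r]$, and append $f$ copies of $U\setminus\{x_1,\ldots,x_r\}$. The resulting input has $T^*=F_{min}=f$.
\end{lemma}
\begin{proof}
Each $x_b$ still has frequency $f$, so $F_{min}=f$. No subset contains two of the $x_b$. For $j\in[f]$, give colour $j$ to the $j$th appended subset and, for every $b$, to the $j$th subset containing $x_b$. All $f$ colours are set covers, and \eqref{trivial} applies.
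\end{proof}

To obtain the best constant we need fewer labels. They come from Erd\H{o}s's construction of hypergraphs that are not two-colourable \cite{Erdos}, whose proof we repeat.

\begin{lemma}[Erd\H{o}s]\label{erdos}
For $k\ge1$ there is a family $\mathcal E$ of at most $k^22^{k+2}$ $k$-subsets of $[2k^2]$ such that, however $[2k^2]$ is split into two parts (possibly empty), one part contains a member of $\mathcal E$.
\end{lemma}
\begin{proof}
Fix a split. A uniformly random $k$-subset lies in its larger part with probability at least
\[
\prod_{j=0}^{k-1}\frac{k^2-j}{2k^2}\ge2^{-k}\Big(1-\sum_{j=0}^{k-1}\frac j{k^2}\Big)\ge2^{-k-1}.
\]
So $k^22^{k+2}$ independent samples all fail with probability at most $e^{-2k^2}$. There are at most $2^{2k^2}$ splits, so some outcome works for all of them.
\end{proof}

\begin{theorem}\label{sharp}
If $k\ge1$ and $n\ge k^32^{k+2}$, then every online algorithm $\mathcal A$ has $\mu(\mathcal A)\ge k$. Consequently,
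\[
\min_{\mathcal A}\mu(\mathcal A)=\log_2 n\pm O(\ln\ln n).
\]
\end{theorem}
\begin{proof}
Partition $U$ into $k$ blocks, each of size at least $|\mathcal E|$. In each block, label the elements with members of $\mathcal E$, using all of them. Announce $F_{min}=k$ and present
\begin{equation}
S_{b,t}=\{u\in U_b:\text{the label of $u$ contains $t$}\} \label{sbt}
\end{equation}
for all $b\in[k]$ and $t\in[2k^2]$.

We choose $x_1,\ldots,x_k$ in turn. Call a colour \emph{alive} if all elements chosen so far see it. Take any $x_1\in U_1$; then at most $k$ colours are alive. At step $b\ge2$, if at most one colour is alive, take any $x_b\in U_b$. Otherwise let $c\ne c'$ be alive, and split $[2k^2]$ according to whether $S_{b,t}$ has colour $c$. By Lemma \ref{erdos}, we can choose $x_b\in U_b$ with its label inside one part. This element either sees only $c$ or does not see $c$, so one of $c,c'$ ceases to be alive.

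After step $k$, at most one colour is alive. Complete the input as in Lemma \ref{blocks}. Then $T(\mathcal A,\mathbf S)\le1$ and $T^*(\mathbf S)=F_{min}=k$.

For large $n$ we may take $k=\lfloor\log_2 n-3\log_2\log_2 n\rfloor-2$. Theorem \ref{upper} gives the matching upper bound.
\end{proof}

Choosing the $x_b$ at random gives the following theorem, which is proved in the Appendix.

\begin{theorem}\label{random}
Let $n\ge32$. Suppose that a randomized online algorithm $\mathcal A$ satisfies
\[
\mathbf E[T(\mathcal A,\mathbf S)]\ge T^*(\mathbf S)/\alpha-\beta
\]
for every fixed input $\mathbf S$, where $\alpha>0$ and $\beta$ depend only on $n$. Then $\alpha\ge\frac15\lfloor\frac15\log_2 n\rfloor$.
\end{theorem}

\section{Concluding Remarks}
Two bottleneck elements suffice to show that the online DSCP with known $F_{min}$ has competitive ratio $\Theta(\ln n)$. Theorem \ref{sharp} confirms, for large $n$, the lower bound of $\ln n$ conjectured in \cite{PBV}, and shows that the tight value is asymptotically larger by the factor $1/\ln2$.

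Two questions are not answered here. We have not determined the leading constant when randomization or an additive term is allowed. When $F_{min}$ is unknown, a gap remains between Theorem \ref{random} and the $O(\ln^2 n)$ algorithms of \cite{EGK,BBJ}.

\begin{thebibliography}{10}
\bibitem{CD} M. Cardei and D.-Z. Du, ``Improving wireless sensor network lifetime through power aware organization,'' \emph{Wireless Networks}, vol. 11, 2005.
\bibitem{FHKS} U. Feige, M. M. Halld\'orsson, G. Kortsarz, and A. Srinivasan, ``Approximating the domatic number,'' \emph{SIAM J. Comput.}, vol. 32, 2002.
\bibitem{PBV} A. Pananjady, V. K. Bagaria, and R. Vaze, ``The online disjoint set cover problem and its applications,'' in \emph{Proc. IEEE INFOCOM}, 2015. Theorem numbers refer to arXiv:1411.5739.
\bibitem{EGK} Y. Emek, A. Goldbraikh, and E. Kantor, ``Online disjoint set cover without prior knowledge,'' in \emph{Proc. ESA}, 2019, article 44.
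\bibitem{BBJ} M. Bienkowski, J. Byrka, and {\L}. Je\.z, ``Online disjoint set covers: Randomization is not necessary,'' in \emph{Proc. STACS}, 2025, article 18; arXiv:2404.15554.
\bibitem{CCZ} K. Chandrasekaran, C. Chekuri, and W. Zhu, ``Online disjoint spanning trees and polymatroid bases,'' arXiv:2503.19999, 2025.
\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, ``On a combinatorial game,'' \emph{J. Combin. Theory Ser. A}, vol. 14, 1973.
\bibitem{AD} J. A. Aslam and A. Dhagat, ``On-line algorithms for 2-coloring hypergraphs via chip games,'' \emph{Theoret. Comput. Sci.}, vol. 112, 1993.
\bibitem{DGK} L. Duraj, G. Gutowski, and J. Kozik, ``Chip games and paintability,'' arXiv:1506.01148, 2015.
\bibitem{Erdos} P. Erd\H{o}s, ``On a combinatorial problem. II,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol. 15, 1964.
\end{thebibliography}

\appendix
\begin{proof}[Proof of Theorem \ref{random}]
Let $k=\lfloor\frac15\log_2 n\rfloor$, $N=\binom{2k}k$ and $r=2kN$. Since $rN\le2^k16^k\le n$, we can partition $U$ into $r$ blocks of size at least $N$. In each block, label the elements with $k$-subsets of $[2k]$, using all of them.

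Fix $m\ge1$, announce $F_{min}=km$, and present $m$ copies of the subset $S_{b,t}$ defined by \eqref{sbt} for every $b\in[r]$ and $t\in[2k]$. Independently for each block, draw a uniformly random label, and let $x_b$ be the first element of $U_b$ with that label. Complete the input as in Lemma \ref{blocks}, so that $T^*=F_{min}=km$ for every outcome.

Condition on the colouring of the opening sequence, which is independent of the $x_b$. Call a colour \emph{heavy} in block $b$ if it appears on a copy of $S_{b,t}$ for more than $k$ values of $t$. Each block has $2km$ subsets, and so at most $2m$ heavy colours. Therefore at most $4m$ colours are heavy in at least half of the blocks.

For any other colour $c$, there are at least $r/2=kN$ blocks in which it is not heavy. In each such block, some label avoids all the indices $t$ at which $c$ appears, so $x_b$ fails to see $c$ with probability at least $1/N$. Thus $c$ becomes a set cover with probability at most $(1-1/N)^{kN}\le e^{-k}$.

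Every set cover is seen by $x_1$, so it is one of the at most $2km$ colours used on copies of the $S_{1,t}$. The expected number of set covers is therefore at most
\[
4m+2km\,e^{-k}\le5m.
\]
This bound persists when the conditioning is removed. Hence some fixed choice of $x_1,\ldots,x_r$ gives an input $\mathbf S$ with $\mathbf E[T(\mathcal A,\mathbf S)]\le5m$. It follows that $5m\ge km/\alpha-\beta$ for every $m$, and letting $m\to\infty$ gives $\alpha\ge k/5$.
\end{proof}

\end{document}
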